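\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:explicit}}
\newtheorem*{thmB}{Theorem~\ref{thm:count}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{exm}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Kummer classes and Fermat's equation]{On Kummer classes of
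  $2$-adic representations and Fermat's equation over real quadratic
  fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Freitas and Kraus proved that the asymptotic Fermat's Last Theorem
  holds over $\Q(\sqrt d)$ for a set of square-free $d>1$ of density
  one. We prove that the number of exceptions $d\le X$ is
  $O(X(\log\log X)^{10}/\sqrt{\log X})$. We also prove the asymptotic
  Fermat's Last Theorem for all square-free $d>5$ congruent to $5$
  modulo $8$ that are divisible by $5$, $17$ or $41$. This covers
  infinitely many fields that their theorem leaves open. Neither
  result assumes the Eichler--Shimura conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Let $d>1$ be a square-free integer and let $K=\Q(\sqrt d)$. One says
that the \emph{asymptotic Fermat's Last Theorem} (AFLT for short) holds
over $K$ if, for all large enough primes $p$, every solution in $K$ of
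\begin{equation}
  \label{eq:fermat}
  x^p+y^p+z^p=0
\end{equation}
satisfies $xyz=0$. It is conjectured to hold for every $d$.

Suppose that it fails. Modularity and level lowering then give a
Hilbert newform $f$ which is congruent to Frey curves modulo
arbitrarily large primes. By an argument going back to Mazur, these
congruences force $f$ to inherit properties of the Frey curves. Its
eigenvalues are rational, and its $2$-adic representation has a lattice
with trivial Galois action modulo $2$. If $f$ comes from an elliptic
curve, this produces a solution of an $S$-unit equation. In this way
Freitas and Siksek \cite{FS} proved AFLT for a set of $d$ of density
$5/6$ among the square-free integers. For $d\equiv5\pmod 8$ they had to
assume the Eichler--Shimura conjecture, which predicts that the curve
exists.

Freitas and Kraus \cite{FK} recently reached density one by working
directly with the Galois representations of $f$. Let $\cE$ be the set
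of square-free $d>5$, $d\equiv 5\pmod 8$, having positive divisors
$u,v$ such that, with $w=\gcd(u,v)$:
\begin{enumerate}
\item $3\mid w$ and $u\equiv v\equiv3\pmod 4$;
\item $u$ and $v$ are norms from $\Q(\sqrt d)$, and $2w$ is a norm from
  $\Q(\sqrt{-d})$.
\end{enumerate}
They prove that $\cE$ has density zero, and that AFLT holds for every
$d>5$, $d\equiv5\pmod8$, outside $\cE$.

\vspace{5pt}
\noindent{\bf Question 1:} Can one prove AFLT for infinite families of
fields inside $\cE$?
\vspace{5pt}

Our first result shows that one can.

\begin{thmA}
  Let $d>5$ be a square-free integer congruent to $5$ modulo $8$ and
  divisible by $5$, $17$ or $41$. Then AFLT holds over $\Q(\sqrt d)$.
\end{thmA}

For instance, it applies to $d=51\ell$ for every prime
$\ell\equiv23\pmod{24}$ which is a square modulo $17$, and all these
values lie in $\cE$.

The proof builds on \cite[Lemma 4.5]{FK}, where the off-diagonal
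entries of the $2$-adic representation are turned into elements of
$K^\times$ modulo fourth powers, whose norms to $\Q$ are then computed.
We lift these classes to classes modulo eighth powers. Their norms
force Frobenius to be scalar modulo $8$ at every ramified prime
congruent to $1$ modulo $8$. For $17$ and $41$ this contradicts the
Ramanujan bound. For the prime $5$, the classes of \cite{FK} already
suffice.

The density theorems of \cite{FS} and \cite{FK} state that AFLT fails
for $o(X)$ values $d\le X$.

\vspace{5pt}
\noindent{\bf Question 2:} How fast does the proportion of possible
exceptions tend to zero?
\vspace{5pt}

\begin{thmB}
  The number of square-free $1<d\le X$ such that AFLT fails over
  $\Q(\sqrt d)$ is
  \[
    O\left(\frac{X(\log\log X)^{10}}{\sqrt{\log X}}\right).
  \]
\end{thmB}

There are two sources of possible exceptions: the set $\cE$, and the
fields with an irrational solution of the $S$-unit equation. The latter
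were treated in \cite{FS} by sieving modulo Mersenne numbers. We
observe that both sources have the same shape. Outside some easily
counted cases, $d$ is a product of four factors, and each factor has a
prescribed Legendre symbol at every prime dividing the other three. We
count such factorizations by the method of linked variables of
Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FoK}.

These results fall short of the conjecture. In particular, AFLT remains
open for infinitely many $d\in\cE$ (see Remark~\ref{rem:left}).

\vspace{5pt}

Section~\ref{sec:kummer} constructs the classes modulo eighth powers
and studies Frobenius at ramified primes. Section~\ref{sec:count} is
purely analytic and contains the counting result.
Section~\ref{sec:applications} recalls what we need from \cite{FS} and
\cite{FK} and proves the two theorems.

\section{Kummer classes}
\label{sec:kummer}

Consider the group
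\[
  \cG=\left\{\begin{pmatrix}a&2b\\2c&e\end{pmatrix}\in\GL_2(\Z_2)\;:\;
    a,b,c,e\in\Z_2,\ a\equiv1\pmod 4\right\}.
\]
For $g\in\cG$ with entries as above, define elements of $\Z/8$ by
\[
  \kappa_1(g)=ac+a-1,\qquad \kappa_2(g)=\det(g)(ab+a-1).
\]
Note that
\begin{equation}
  \label{eq:mod4}
  \kappa_1(g)\equiv c\pmod 4,\qquad \kappa_2(g)\equiv\det(g)\,b\pmod 4.
\end{equation}

\begin{lemma}
  \label{lemma:cocycle}
  For $i=1,2$ and $g,g'\in\cG$ we have
  $\kappa_i(gg')=\kappa_i(g)+\det(g)\kappa_i(g')$.
\end{lemma}

\begin{proof}
  Mark the entries of $g'$ with a prime and those of $gg'$ with two
  primes, so $a''=aa'+4bc'$ and $c''=ca'+ec'$. Odd squares are $1$
  modulo $8$ and $ae=\det(g)+4bc$, hence
  \[
    a''c''\equiv ac+ae\,a'c'+4bcc'+4bc'
    \equiv ac+\det(g)\,a'c'+4bc'\pmod 8.
  \]
  Since $4$ divides $a-1$ and $a'-1$, we also have
  \[
    a''-1\equiv(a-1)+\det(g)(a'-1)+4bc'\pmod 8.
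  \]
  The sum of these congruences is the case $i=1$. The case $i=2$
  follows, because $\kappa_2(g)=\det(g)\kappa_1(g^t)$ and
  $\det(g')^2\equiv1\pmod8$.
\end{proof}

\begin{remark}
  The lemma is the group theoretic counterpart of the classical fact
  that $\lambda^{1/8}$ and $(1-\lambda)^{1/8}$ are modular functions
  for a congruence subgroup, where $\lambda$ is the Legendre function.
  We will not need this interpretation.
\end{remark}

Let $R:\Gal_K\to\cG$ be a continuous homomorphism. The functions $b$
and $c$ modulo $2$ define two characters $\Gal_K\to\Z/2$, which we call
the \emph{off-diagonal characters} of $R$.

\begin{prop}
  \label{prop:scalar}
  Let $d\equiv5\pmod 8$ and let $R:\Gal_K\to\cG$ be a continuous
  homomorphism such that:
  \begin{enumerate}
  \item $\det R$ is the $2$-adic cyclotomic character.
  \item $R$ is unramified at all odd primes.
  \item Each off-diagonal character of $R$ is the character of
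    $K(\sqrt n)/K$ for some odd rational integer $n$.
  \end{enumerate}
  Let $k\in\{2,3\}$, let $q\equiv1\pmod{2^k}$ be a prime dividing $d$,
  and let $\fq$ be the prime of $K$ above $q$. Then $R(\Frob_\fq)$ is
  scalar modulo $2^k$.
\end{prop}

\begin{proof}
  Fix $i\in\{1,2\}$ and a primitive eighth root of unity $\zeta$. By
  (1) and Lemma~\ref{lemma:cocycle}, the map
  $\sigma\mapsto\zeta^{\kappa_i(R(\sigma))}$ is a cocycle with values
  in $\mu_8$. Let $A\in K^\times$ represent its class under the Kummer
  isomorphism $H^1(\Gal_K,\mu_8)\simeq K^\times/(K^\times)^8$.

  By (2), the valuation of $A$ at every odd prime is divisible by $8$.
  After multiplying $A$ by an eighth power, we may assume that it is a
  unit at $\fq$. By \eqref{eq:mod4} and (3), $A$ is an odd rational
  integer times a square. So its norm is positive and its valuation at
  the inert prime $2$ is even. Therefore
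  \[
    {\rm N}_{K/\Q}(A)=16^jr^8,\qquad j\in\Z,\quad r\in\Q^\times,
  \]
  where $r$ is a unit at $q$.

  Since $q$ ramifies in $K$, we have
  $A^2\equiv{\rm N}_{K/\Q}(A)\pmod\fq$. The number $16$ is a $2^k$-th
  power modulo $q$; for $k=3$ this is because $2$ is a square modulo
  $q$. Hence one of $\pm A$ is a $2^{k-1}$-th power modulo $\fq$. So is
  $-1$, as $q\equiv1\pmod{2^k}$. By Hensel's lemma, $A$ is a
  $2^{k-1}$-th power in $K_\fq$.

  Thus $\kappa_i\circ R$ modulo $2^{k-1}$ is a coboundary on the
  decomposition group at $\fq$. That group acts trivially on
  $\mu_{2^{k-1}}$, so the cocycle vanishes on it. Applying this to
  $i=1,2$ and using \eqref{eq:mod4}, we find that $2^k$ divides both
  off-diagonal entries of $R(\Frob_\fq)$. The diagonal entries then
  satisfy $ae\equiv q\equiv1\equiv a^2\pmod{2^k}$, so
  $a\equiv e\pmod{2^k}$.
\end{proof}

\section{Factorizations with prescribed symbols}
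\label{sec:count}

In this section $q$ always denotes a prime, and $\omega(n)$ is the
number of prime divisors of $n$.

\begin{defi}
  Let $c=(c_{ij})$, for $i\neq j$ in $\{1,2,3,4\}$, be a family of
  elements of $\{\pm1,\pm2\}$. A quadruple $(A_1,A_2,A_3,A_4)$ of
  positive integers with odd square-free product is
  \emph{$c$-admissible} if:
  \begin{itemize}
  \item $\kro{c_{ij}A_j}{q}=1$ for all $i\neq j$ and all $q\mid A_i$;
  \item for each $i$ there is at most one $j$ with $c_{ij}A_j=1$, and
    for each $j$ there is at most one such $i$.
  \end{itemize}
\end{defi}

We will use three standard estimates. First, let $g$ be a
multiplicative function supported on square-free integers, with
$0\le g\le1$. Then (see \cite[Theorem 01]{HT})
\begin{equation}
  \label{eq:mean}
  \sum_{n\le Y}g(n)\ll\frac{Y}{\log Y}
  \exp\Big(\sum_{q\le Y}\frac{g(q)}{q}\Big).
\end{equation}
Second, if $|\alpha_m|,|\beta_n|\le1$, then (see \cite[Lemma 4]{HB})
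\begin{equation}
  \label{eq:bilinear}
  \sum_{m,n}\alpha_m\beta_n\kro{n}{m}\ll MN\min(M,N)^{-1/32}
\end{equation}
uniformly in $W$, where the sum runs over odd square-free $m,n$ with
$M<m\le2M$, $N<n\le2N$ and $mn\le W$. Third, a real non-principal
character $\chi$ modulo $Q$ satisfies $L(s,\chi)\ll\log Q$ for real
$s>1$, so
\begin{equation}
  \label{eq:chi}
  \sum_{q\le X}\frac{\chi(q)}{q}
  =\log L\Big(1+\frac1{\log X},\chi\Big)+O(1)\le\log\log Q+O(1).
\end{equation}
All implied constants are absolute. We only need the upper bound in
\eqref{eq:chi}, so exceptional zeros play no role.

\begin{thm}
  \label{thm:quadruples}
  For each $c$, the number of $c$-admissible quadruples with product at
  most $X$ is $O(X(\log\log X)^{10}/\sqrt{\log X})$.
\end{thm}

\begin{proof}
  Assume that $X$ is large and put
  \[
    L=\log X,\qquad y=\exp((\log L)^2),\qquad Z=\exp((\log L)^4).
  \]
  Write $A_i=m_ir_i$, where $m_i$ is the product of the primes $q\le y$
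  dividing $A_i$, and let $m=m_1m_2m_3m_4$.

  We start by discarding the quadruples with $m>Z$. For given
  $m_1,\dots,m_4$ there are $O(XL^3/m)$ choices of $r_1,\dots,r_4$. If
  $m>Z$ then $(m/Z)^{1/\log y}>1$, so the number of these quadruples is
  \[
    \ll XL^3Z^{-1/\log y}\prod_{q\le y}\Big(1+\frac{4q^{1/\log y}}{q}\Big)
    \ll XL^3\exp(-(\log L)^2)(\log y)^{11}\ll X/L.
  \]
  Among the others, at most $Z^4$ have $r_1=\dots=r_4=1$, and we
  discard these as well.

  Now fix values of $m_1,\dots,m_4$ and of the non-empty set
  $J=\{i:r_i>1\}$ that occur for some remaining quadruple. Put $k=|J|$
  and $Y=X/m$, so $Y\ge\sqrt X$. We claim that the number $T$ of
  admissible quadruples with these data satisfies
  \begin{equation}
    \label{eq:claim}
    T\ll Y(\log L)^2/\sqrt L.
  \end{equation}
  This implies the theorem, because the sum of $1/m$ over all choices
  of $m_1,\dots,m_4$ is at most
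  $\prod_{q\le y}(1+4/q)\ll(\log L)^8$.

  For $i\in J$, let $\cP_i$ be the set of primes $q>y$ such that
  $\kro{c_{ij}m_j}{q}=1$ for all $j\notin J$. Forgetting the conditions
  at the primes $q\le y$, we get
  \[
    T\le\sum_{(r_i)_{i\in J}}\ \prod_{i\in J}\ \prod_{q\mid r_i}\
    \prod_{j\in J\setminus\{i\}}
    \frac12\left(1+\kro{c_{ij}m_jr_j}{q}\right).
  \]
  Here each $r_i>1$ is composed of primes of $\cP_i$, and the product
  of the $r_i$ is square-free and at most $Y$. Expanding the inner
  product amounts to choosing a subset $U\subseteq J\setminus\{i\}$ for
  each $q\mid r_i$. Let $D_{i,U}$ be the product of the primes
  $q\mid r_i$ for which $U$ is chosen. Then $r_i=\prod_UD_{i,U}$, and
  the right-hand side becomes
  \begin{equation}
    \label{eq:expanded}
    \sum_{(D_{i,U})}\ \prod_{i,U}\Bigg(2^{-(k-1)\omega(D_{i,U})}
    \prod_{j\in U}\kro{c_{ij}m_j\prod_VD_{j,V}}{D_{i,U}}\Bigg).
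  \end{equation}
  There are at most $32$ variables, and each is either $1$ or larger
  than $y$. Split \eqref{eq:expanded} according to the set $\Sigma$ of
  indices $(i,U)$ with $D_{i,U}>1$. Every $i\in J$ occurs in some index
  of $\Sigma$. There are two cases.

  \vspace{5pt}

  (1) Suppose that $\Sigma$ contains indices $(i,U)$ and $(j,V)$ with
  $j\in U$ and $i\notin V$. Write $D=D_{i,U}$ and $D'=D_{j,V}$. Fix all
  the other variables and let $P$ be their product. The symbol
  $\kro{D'}{D}$ appears exactly once in the summand, and $\kro{D}{D'}$
  does not appear. The first symbol also accounts for the condition
  $\gcd(D,D')=1$. So the sum over $D$ and $D'$ has the form
  \[
    \sum_{\substack{D,D'>y\\ DD'\le Y/P}}\alpha_D\beta_{D'}\kro{D'}{D},
  \]
  with coefficients bounded by $1$ and supported on odd square-free
  integers. Splitting into $O(L^2)$ dyadic boxes and applying
  \eqref{eq:bilinear}, we see that it is $O(L^2y^{-1/32}Y/P)$. Summing
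  over the other variables, the contribution of $\Sigma$ is
  $O(YL^{32}y^{-1/32})=O(Y/L)$.

  \vspace{5pt}

  (2) Otherwise, any $(i,U),(j,V)\in\Sigma$ with $i\ne j$ satisfy
  $j\in U$ if and only if $i\in V$. Since every $j\in J$ occurs in
  $\Sigma$, this determines $U$ from $i$. So $\Sigma$ has exactly one
  index for each $i\in J$, and the corresponding variable equals $r_i$.
  Taking absolute values, the contribution of $\Sigma$ is at most
  $\sum_{n\le Y}g(n)$, where $g$ is the multiplicative function
  supported on square-free integers with
  \[
    g(q)=2^{-(k-1)}\,\#\{i\in J:q\in\cP_i\}\le1.
  \]

  Call $i\in J$ \emph{restricted} if $c_{ij}m_j\neq1$ for some
  $j\notin J$. The integer $c_{ij}m_j$ is square-free, so it then
  defines a non-principal character modulo $8m_j\le 8Z$. By
  \eqref{eq:chi} and Mertens' theorem, a restricted index satisfies
  \[
    \sum_{q\in\cP_i,\ q\le X}\frac1q\le\frac12\log L+2\log\log L+O(1).
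  \]
  For any index this sum is at most $\log L+O(1)$.

  Recall that $A_j=m_j$ for $j\notin J$. By the second condition in the
  definition of admissibility, all indices are restricted if $k\le2$,
  and at least two are restricted if $k=3$. The resulting coefficients
  of $\log L$ in the bound for $\sum g(q)/q$, for $k=1,2,3,4$, are
  \[
    \frac12,\qquad\frac12\Big(\frac12+\frac12\Big),\qquad
    \frac14\Big(\frac12+\frac12+1\Big),\qquad\frac48.
  \]
  So in all cases
  $\sum_{q\le Y}g(q)/q\le\frac12\log L+2\log\log L+O(1)$. By
  \eqref{eq:mean}, the contribution of $\Sigma$ is
  $O(Y(\log L)^2/\sqrt L)$.

  \vspace{5pt}

  The number of sets $\Sigma$ is bounded, so \eqref{eq:claim} follows.
\end{proof}

\section{Applications to the equation $x^p+y^p+z^p=0$}
\label{sec:applications}

\subsection{The output of the modular method}

We use the following two results. The first is \cite[Theorem 4]{FS},
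combined with the parametrization of the solutions of the $S$-unit
equation stated in the introduction of that article.

\begin{thm}[Freitas--Siksek]
  \label{thm:FS}
  Let $d>1$ be square-free with $d\not\equiv5\pmod8$, and suppose that
  AFLT fails over $\Q(\sqrt d)$. Then there are integers
  $r_1\ge r_2\ge0$ and $t\neq0$, and numbers $\xi=\pm2^{r_1}$ and
  $\eta=\pm2^{r_2}$, such that
  \begin{equation}
    \label{eq:sunit}
    (\xi-\eta+1)^2-4\xi=dt^2.
  \end{equation}
\end{thm}

The second collects Theorem 1.2, \S2.1 and Lemmas 4.3 and 4.5 of
\cite{FK}.

\begin{thm}[Freitas--Kraus]
  \label{thm:FK}
  Let $d>5$ be square-free with $d\equiv5\pmod8$, and suppose that AFLT
  fails over $K=\Q(\sqrt d)$. Then $d\in\cE$. Moreover, there are a
  Hilbert newform $f$ over $K$ of parallel weight two, with trivial
  character and rational eigenvalues, and a character
  $\chi:\Gal_K\to\{\pm1\}$, such that in a suitable basis
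  $R=\rho_{f,2}\otimes\chi$ takes values in $\cG$ and satisfies
  conditions {\rm (1)--(3)} of Proposition~\ref{prop:scalar}.
\end{thm}

\subsection{Fields ramified at $5$, $17$ or $41$}

\begin{thm}
  \label{thm:explicit}
  Let $d>5$ be a square-free integer congruent to $5$ modulo $8$ and
  divisible by $5$, $17$ or $41$. Then AFLT holds over $\Q(\sqrt d)$.
\end{thm}

\begin{proof}
  Suppose not, and let $R$ be as in Theorem~\ref{thm:FK}. Let
  $q\in\{5,17,41\}$ divide $d$ and let $\fq$ be the prime above it. Put
  $k=2$ if $q=5$, and $k=3$ otherwise.

  The representation $R$ is attached to the newform $f\otimes\chi$.
  This form has rational eigenvalues, and its level is prime to $\fq$
  by local--global compatibility. Hence $\tau=\Tr R(\Frob_\fq)$ is a
  rational integer, and $\tau^2\le4q$ by the Ramanujan bound
  \cite[Theorem 1]{Bl}. The inequality is strict because $q$ is not a
  square.

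  By Proposition~\ref{prop:scalar}, $R(\Frob_\fq)$ is a scalar plus
  $2^kM$ for some $M\in M_2(\Z_2)$. Comparing the discriminants of the
  characteristic polynomials gives
  \[
    \tau^2-4q=4^k\Delta,\qquad\Delta=(\Tr M)^2-4\det M\in\Z_2.
  \]
  So $\Delta$ is a negative rational integer congruent to $0$ or $1$
  modulo $4$, and therefore $\Delta\le-3$. This gives $q\ge12$ if $k=2$
  and $q\ge48$ if $k=3$, a contradiction.
\end{proof}

To compare this with Theorem~\ref{thm:FK}, we write the norm conditions
defining $\cE$ in terms of Legendre symbols.

\begin{lemma}
  \label{lemma:E}
  Let $u,v$ be positive divisors of an odd square-free $d>1$ and let
  $w=\gcd(u,v)$. Put
  \[
    (A_1,A_2,A_3,A_4)=\Big(w,\frac uw,\frac vw,\frac{dw}{uv}\Big),\qquad
    c=\begin{pmatrix}*&-2&-2&2\\2&*&2&-2\\2&2&*&-2\\2&2&2&*\end{pmatrix}.
  \]
  Then $u,v$ are norms from $\Q(\sqrt d)$ and $2w$ is a norm from
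  $\Q(\sqrt{-d})$ if and only if $(A_1,A_2,A_3,A_4)$ is $c$-admissible.
\end{lemma}

\begin{proof}
  The three numbers are local norms at infinity and at all primes not
  dividing $2d$. By Hasse's norm theorem and the product formula, only
  the primes $q\mid d$ need to be considered. At such a prime, the
  three Hilbert symbols are trivial exactly when the following numbers
  are squares modulo $q$:
  \[
    \begin{array}{c|ccc}
      &(u,d)_q&(v,d)_q&(2w,-d)_q\\ \hline
      q\mid A_1&-A_3A_4&-A_2A_4&2A_2A_3A_4\\
      q\mid A_2&-A_3A_4&A_1A_3&2A_1\\
      q\mid A_3&A_1A_2&-A_2A_4&2A_1\\
      q\mid A_4&A_1A_2&A_1A_3&2A_1
    \end{array}
  \]
  Modulo squares, row $i$ generates the same group as the three numbers
  $c_{ij}A_j$ with $j\ne i$. The second condition of admissibility is
  automatic, since every $c_{ij}A_j$ is even.
\end{proof}

\begin{exm}
  Let $q\in\{17,41\}$ and let $\ell\equiv23\pmod{24}$ be a prime which
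  is a square modulo $q$. Take $d=3q\ell\equiv5\pmod8$ and $u=v=3q$, so
  the quadruple is $(3q,1,1,\ell)$. The numbers $-2$ and $2\ell$ are
  squares modulo $3$ and modulo $q$. By quadratic reciprocity, $2$ and
  $6q$ are squares modulo $\ell$. Hence $d\in\cE$ by
  Lemma~\ref{lemma:E}, and Theorem~\ref{thm:explicit} applies to it. By
  Dirichlet's theorem there are infinitely many such $d$. Two of them
  are $2397=3\cdot17\cdot47$ and $2829=3\cdot41\cdot23$.
\end{exm}

\begin{remark}
  \label{rem:left}
  The same computation shows that $3\ell\in\cE$ for every prime
  $\ell\equiv23\pmod{24}$. Theorem~\ref{thm:explicit} says nothing
  about these fields.
\end{remark}

\subsection{The number of exceptional fields}

\begin{lemma}
  \label{lemma:sunit}
  Let $a>b\ge1$ be integers with $(a,b)\ne(3,1)$, and suppose that
  \eqref{eq:sunit} holds with $\xi=4^a$ and $\eta=4^b$. Then $d$ is the
  product of a $c$-admissible quadruple for some $c$.
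\end{lemma}

\begin{proof}
  We index the quadruple by pairs of signs $(\epsilon,\delta)$. The
  left-hand side of \eqref{eq:sunit} is the product of the four odd
  positive integers
  \[
    F_{\epsilon,\delta}=2^a+\epsilon2^b+\delta.
  \]
  Modulo $F_{\epsilon,\delta}$ we have
  \begin{equation}
    \label{eq:congruences}
    F_{\epsilon,-\delta}\equiv-2\delta,\qquad
    F_{-\epsilon,\delta}\equiv-\epsilon2^{b+1},\qquad
    F_{-\epsilon,-\delta}\equiv2^{a+1}.
  \end{equation}
  In particular the four numbers are pairwise coprime. Let $A_i$ be the
  square-free part of $F_i$, so $d$ is the product of the $A_i$. Let
  $c_{ij}\in\{\pm1,\pm2\}$ represent the square class of the value of
  $F_j$ modulo $F_i$ listed in \eqref{eq:congruences}. The first
  condition of admissibility then holds.

  For the second, suppose that $c_{ij}A_j=1$. Then $F_j$ is a square,
  and $i$ and $j$ have opposite first signs. For a given $i$, the two
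  candidates $F_j$ differ by $2$, so they are not both squares.

  For a given $j=(\epsilon,\delta)$, the two candidates $i$ have
  $c_{ij}$ in the classes of $\epsilon2^{b+1}$ and $2^{a+1}$. If both
  classes are trivial, then $\epsilon=1$ and $a,b$ are odd. In that
  case $F_j\equiv1+\delta\pmod3$, so $\delta=-1$ because $F_j$ is a
  square. Reducing modulo $4$ gives $b=1$. Then $2^a+1$ is a square, so
  $a=3$, which was excluded.
\end{proof}

\begin{thm}
  \label{thm:count}
  The number of square-free $1<d\le X$ such that AFLT fails over
  $\Q(\sqrt d)$ is
  \[
    O\left(\frac{X(\log\log X)^{10}}{\sqrt{\log X}}\right).
  \]
\end{thm}

\begin{proof}
  Let $d>5$ be such an integer. If $d\equiv5\pmod8$, then $d\in\cE$ by
  Theorem~\ref{thm:FK}. Lemma~\ref{lemma:E} and
  Theorem~\ref{thm:quadruples} give the required bound for these $d$.

  Otherwise $d$ satisfies \eqref{eq:sunit} by Theorem~\ref{thm:FS}. The
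  left-hand side of \eqref{eq:sunit} also equals
  $(\eta-\xi+1)^2-4\eta$. So $\xi$ and $\eta$ are squares modulo every
  odd prime dividing $d$. If one of them is not a rational square, then
  all these primes split in one of the fields $\Q(\sqrt{-1})$,
  $\Q(\sqrt2)$, $\Q(\sqrt{-2})$. By \eqref{eq:mean}, there are
  $O(X/\sqrt{\log X})$ such values $d\le X$.

  We may therefore assume that $\xi=4^a$ and $\eta=4^b$. The left-hand
  side of \eqref{eq:sunit} is negative when $a=b$, so $a>b\ge0$. The
  pair $(a,b)=(3,1)$ gives the single value $d=385$. All other pairs
  with $b\ge1$ are covered by Lemma~\ref{lemma:sunit} and
  Theorem~\ref{thm:quadruples}, as there are finitely many choices of
  $c$.

  Finally, if $b=0$ then $d$ is the square-free part of $4^s-1$, where
  $s=a-1$. By a theorem of Granville \cite{Gr}, for every $n>6$ there
  is a prime $q_n$ modulo which $2$ has order $n$ and which divides
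  $2^n-1$ to an odd power. For $s>6$, the distinct primes $q_s$ and
  $q_{2s}$ both divide $4^s-1$ to an odd power, since
  $q_s\nmid2^s+1$. Hence $d\ge q_sq_{2s}>2s^2$, and this case
  contributes $O(\sqrt X)$ values of $d$.
\end{proof}

\end{document}
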